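# Small repair degrees by puncturing: a short proof of a theorem of Li, Liu, Tang, Han, Bai and Zhang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li et al. constructed MDS array codes with small sub-packetization in which a failed node is repaired from $d<n-1$ helpers with near-optimal bandwidth. We give a short, self-contained proof of their main theorem, for the same code and under the same hypotheses. The key fact is that deleting a node leaves a code of the same form, even though the defining matrices do not commute. The MDS property then reduces to a single parity check, and repair reduces to the case $d=n-1$. The argument also covers their other two codes, lowers the field size to $q\ge n$, and gives repair from arbitrary helper sets.

## 1. Introduction

An $(n,k)$ *MDS array code* over $F=\mathbb F_q$ with *sub-packetization* $N$ is a $kN$-dimensional space of words $(f_0,\dots,f_{n-1})$, with $f_j\in F^N$, in which any $k$ of the nodes $f_j$ determine the word. Recovering one node from $d$ *helper* nodes requires downloading at least $dN/w$ symbols, where $w=d-k+1$ [9].

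The main theorem of [1] gives a code $\mathcal C_1$ with $n=2ms$ and $N=w^m$. In a repair, $s-1$ prescribed helpers send their whole content. The other helpers are chosen freely and send $N/w$ symbols each.

### Previous proofs

The only earlier proof of this theorem that I know is the one in [1], which extends the case $s=1$ treated in [2]. It keeps the data of the uncontacted nodes as unknowns and solves for them together with the failed node. For this it:

- computes matrices $B_{t,j,i}$ describing the interference from each node, by a case analysis on base-$w$ digits (Proposition 1 and Appendix A);
- assembles a block system of order $(n-k)N/w$ for each of the two types of node;
- checks, through a list of distinctness conditions, that a block-matrix lemma from [2] applies.

A further code in [1] requires a different proof and two more appendices.

Shorter arguments are known under commutativity assumptions. Ye and Barg [3] use Vandermonde elimination for commuting matrices. Ramkumar, Raviv and Tamo [4] remove the uncontacted nodes of a commuting code with an annihilator polynomial. For the same $n$ and $N$, their code needs up to $2s-1$ full downloads instead of $s-1$. Li, Tang and Song [5] extend the elimination to families in which each matrix fails to commute with at most one other, and they reduce repair of their own code to $d=n-1$. These results do not cover $\mathcal C_1$, where each matrix fails to commute with $s\ge2$ others.

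### What is new

We delete the uncontacted nodes instead of solving for them. Each deletion only conjugates some $w\times w$ matrices, and one identity, equation (5) below, shows that it preserves the conditions for repair. No interference matrices, block systems or block-matrix lemmas are needed. The whole proof is Section 3, and it uses only elementary linear algebra. Section 4 gives three further consequences.

Several ingredients are known. The row operation in our lemma is the Vandermonde step used in [3, 5]. Conjugation by differences is classical for noncommutative polynomials [7]. Viewing repair from $d$ helpers as repair in a punctured code is standard; see [6, Section 2]. The pattern of eigenvectors in (1) goes back to [8]. Our contribution is to show that puncturing preserves both the form of these noncommuting codes and their repair scheme.

## 2. The code and the theorem

Fix integers $m,s\ge2$ and $k\ge1$, put $n=2ms$, and let $\max\{s-1,k+1\}\le d\le n-1$. This includes all parameters allowed in [1]. Put
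$$r=n-k,\qquad w=d-k+1,\qquad N=w^m,\qquad \epsilon=\frac{(s-1)(d-k)}{d}.$$

Node $j\in\{0,\dots,n-1\}$ has *position* $\bar j=j\bmod m$. The nodes $j<ms$ form the first half, and the rest form the second half. Two distinct nodes with the same position are *twins* if they lie in the same half, and *opposite* otherwise. Each node has $s-1$ twins.

Let $e_0,\dots,e_{w-1}$ be the standard row vectors of $F^w$, and let $y=e_1+\dots+e_{w-1}$. Set
$$(\tau_j,\sigma_j)=\begin{cases}(e_0+y,\ e_0),&j<ms,\\ (e_0,\ e_0+y),&j\ge ms.\end{cases}$$
Given scalars $\lambda_{j,u}\in F$ for $0\le u<w$, define the $w\times w$ matrix $M_j$ by its left eigenvectors:
$$\tau_jM_j=\lambda_{j,0}\tau_j,\qquad e_uM_j=\lambda_{j,u}e_u\quad(1\le u<w).\tag{1}$$
It is upper triangular, with diagonal $\lambda_{j,0},\dots,\lambda_{j,w-1}$.

For a matrix or row vector $X$ with $w$ columns, write $X^{(p)}=I_{w^p}\otimes X\otimes I_{w^{m-1-p}}$. Put $A_j=M_j^{(\bar j)}$. The code $\mathcal C_1$ consists of the tuples of column vectors $f_j\in F^N$ satisfying
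$$\sum_j A_j^tf_j=0\qquad(0\le t<r).\tag{2}$$

This is exactly Construction 1 of [1]. There $V_{j,u}=e_u^{(\bar j)}$, and the parity-check blocks are defined by $V_{j,u}A_{t,j}=\lambda_{j,u}^tV_{j,u}$, except that
$$V_{j,0}A_{t,j}=\lambda_{j,0}^tV_{j,0}+\sum_{u\ge1}(\lambda_{j,0}^t-\lambda_{j,u}^t)V_{j,u}\qquad\text{for }j<ms.$$
Since $e_0=\tau_j-y$ for $j<ms$, equation (1) gives $A_{t,j}=A_j^t$. The selection matrix $S_i$ of [1] is $\sigma_i^{(\bar i)}$.

**Theorem 1** ([1, Theorems 1 and 2]). *Suppose that*

- (i) *$\lambda_{j,u}\ne\lambda_{l,v}$ whenever $\bar j\ne\bar l$;*
- (ii) *$\lambda_{j,u}\ne\lambda_{l,u}$ whenever $\bar j=\bar l$ and $j\ne l$;*
- (iii) *$\lambda_{j,u}\ne\lambda_{j,v}$ whenever $u\ne v$;*
- (iv) *$\lambda_{l,0}\ne\lambda_{j,u}$ whenever $j$ and $l$ are opposite and $u\ge1$.*

*Then $\mathcal C_1$ is an $(n,k)$ MDS array code. Each node $i$ can be repaired from any $d$ other nodes that include its $s-1$ twins. A twin $j$ sends $f_j$, and every other helper $j$ sends $\sigma_i^{(\bar i)}f_j$. The total download is $(1+\epsilon)dN/w$.*

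*Conditions (i)–(iv) can be met explicitly whenever $q>2mw\lceil s/w\rceil$.*

## 3. Proof of Theorem 1

Square matrices placed at different positions commute. We use two other immediate facts about the notation $X^{(p)}$. For a row vector $\sigma$, the kernel of $\sigma^{(p)}$ is $F^{w^p}\otimes\ker\sigma\otimes F^{w^{m-1-p}}$. Hence
$$M^{(p')}\text{ preserves }\ker\sigma^{(p)}\quad\text{if }p'\ne p\text{ or }\sigma M\in F\sigma.\tag{3}$$
Call $\sigma$ *cyclic* for $M$ if $\sigma,\sigma M,\dots,\sigma M^{w-1}$ span $F^w$. In that case
$$(\sigma M^t)^{(p)}g=0\text{ for }0\le t<w\quad\Longrightarrow\quad g=0,\tag{4}$$
because linear combinations of these equations give $e_u^{(p)}g=0$ for every $u$.

### Puncturing

A *system with $\rho$ checks* on a node set $J$ consists of vectors $f_j$ and matrices $A_j=M_j^{(\bar j)}$, for $j\in J$, such that

- each $M_j$ is upper triangular, and $A_j-A_l$ is invertible for $j\ne l$;
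- $\sum_{j\in J}A_j^tf_j=0$ for $0\le t<\rho$.

Every codeword of $\mathcal C_1$ gives a system with $r$ checks. Indeed, $A_j-A_l$ is triangular, and its diagonal entry at the index $(a_0,\dots,a_{m-1})$ is $\lambda_{j,a_{\bar j}}-\lambda_{l,a_{\bar l}}$. This is nonzero by (i) and (ii).

**Lemma (puncturing node $l$).** *Take a system with $\rho\ge2$ checks on $J$, and let $l\in J$. For $j\ne l$ put*
$$D_j=A_j-A_l,\qquad f_j'=D_jf_j,\qquad A_j'=D_jA_jD_j^{-1}.$$
*These form a system with $\rho-1$ checks on $J\setminus\{l\}$. Each $A_j'$ has the same diagonal as $A_j$, and $A'_j=A_j$ if $\bar j\ne\bar l$.*

*Proof.* Subtract $A_l$ times check $t$ from check $t+1$. Node $l$ drops out, leaving
$$0=\sum_{j\ne l}D_jA_j^tf_j=\sum_{j\ne l}(A_j')^tf_j'\qquad(0\le t<\rho-1).$$
If $\bar j\ne\bar l$, then $D_j$ commutes with $A_j$, so $A_j'=A_j$. If $\bar j=\bar l$, then $A_j'=(M_j')^{(\bar j)}$ with
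$$M_j'=(M_j-M_l)M_j(M_j-M_l)^{-1},$$
which is upper triangular with the same diagonal as $M_j$. Since no diagonal changes, the differences remain invertible. ∎

Note that $f_j'=0$ if and only if $f_j=0$. After each puncturing we drop the primes.

### The MDS property

Suppose a codeword vanishes at $k$ nodes, and let $i$ be any other node. Puncture the remaining $r-1$ nodes. The one check that is left reads $f_i=0$. So any $k$ nodes determine the codeword. As (2) consists of $rN$ scalar equations, the code has dimension exactly $kN$.

### Repair

Fix $i$ and the helpers, and put $\sigma=\sigma_i$ and $K=\ker\sigma^{(\bar i)}$. By linearity, it suffices to show that $f_i=0$ for a codeword whose downloads all vanish. The system given by such a codeword has three properties:

- **(a)** $\sigma M_j=\lambda_{j,0}\sigma$ for every $j$ opposite to $i$.
- **(b)** $\sigma$ is cyclic for $M_i$.
- **(c)** $f_j=0$ for the twins of $i$, and $f_j\in K$ for the other helpers.

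Property (a) holds because $\sigma=\tau_j$. For (b), the vector $\sigma=\tau_i\pm y$ has all coordinates nonzero in the eigenbasis (1), and the eigenvalues are distinct by (iii). So the vectors $\sigma M_i^t$, $0\le t<w$, form an invertible Vandermonde matrix in that basis, up to the signs of the columns. Property (c) says that the downloads vanish.

Call a node *ordinary* if it is neither $i$ nor a twin of $i$. By (3), in any system satisfying (a), the matrix $A_j$ of every ordinary node preserves $K$.

*Puncturing an uncontacted node $l\ne i$ preserves (a), (b) and (c).* Such a node is ordinary, so $D_j=A_j-A_l$ preserves $K$ for every ordinary $j$. This gives (c). If $\bar l\ne\bar i$, the matrices in (a) and (b) do not change. Otherwise $l$ is opposite to $i$. For every $j\ne l$ at this position, (a) gives $\sigma(M_j-M_l)=\sigma(M_j-\lambda_{l,0}I)$. Therefore, for all $t\ge0$,
$$\sigma(M_j')^t=\sigma M_j^t\,G_j,\qquad\text{where }G_j=(M_j-\lambda_{l,0}I)(M_j-M_l)^{-1}.\tag{5}$$
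For $j$ opposite to $i$, the cases $t=1$ and $t=0$ give $\sigma M_j'=\lambda_{j,0}\sigma G_j=\lambda_{j,0}\sigma$, which is (a). For $j=i$, the matrix $G_i$ is invertible, since by (ii) and (iv) $\lambda_{l,0}$ is not on the diagonal of $M_i$. So (5) gives (b).

Now puncture all $n-1-d=r-w$ uncontacted nodes. There remain $w$ checks, which involve only $i$ and the helpers. By (c), every helper's term $A_j^tf_j$ lies in $K$. Hence $A_i^tf_i\in K$ for $0\le t<w$, and (b) and (4) give $f_i=0$.

The total download is $(s-1)N+(d-s+1)N/w=(1+\epsilon)dN/w$.

### The scalars

We verify the choice made in [1]. Let $h=m\lceil s/w\rceil$, let $q>2wh$, and let $c$ be a primitive element of $F$. Write $j=\eta ms+j_0h+j_1$, with $\eta=\lfloor j/(ms)\rfloor$, $0\le j_0<w$ and $0\le j_1<h$. Put
$$\lambda_{j,u}=c^{\,w(\eta h+j_1)+((u+j_0)\bmod w)}.$$
The exponent is less than $2wh\le q-1$, so the value $\lambda_{j,u}$ determines $\eta$, $j_1$ and $(u+j_0)\bmod w$. In particular it determines the half and the position of $j$, which gives (i) and (iv). Given the value, each of $j$ and $u$ determines the other, which gives (ii) and (iii). This completes the proof of Theorem 1. ∎

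## 4. Further consequences

### 4.1 Any field with at least $n$ elements

**Theorem 2.** *For the parameters of Section 2 and every prime power $q\ge n$, there is an explicit code over $\mathbb F_q$ with the MDS and repair properties of Theorem 1.*

The threshold $2mw\lceil s/w\rceil$ of [1] is always at least $n$, and it equals $(w/s)n$ when $w\ge s$.

*Proof.* Section 3 used only that the $M_j$ are upper triangular, that their diagonals satisfy (i), (ii) and (iv), and that (a) and (b) hold for every $i$. We may therefore use Jordan blocks.

Give each of the $2m$ classes of mutual twins its own $s$ field elements $\alpha_0,\dots,\alpha_{s-1}$, using $n$ distinct elements in all. If $j$ is the $v$-th node of its class, put $\alpha=\alpha_v$ and $\beta=\alpha_{(v+1)\bmod s}$, so that $\alpha\ne\beta$. Replace (1) by
$$\tau_jM_j=\alpha\tau_j,\qquad e_uM_j=\beta e_u+e_{u+1}\quad(1\le u<w),$$
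where $e_w=0$. Then $M_j$ is upper triangular with diagonal $(\alpha,\beta,\dots,\beta)$. Conditions (i), (ii), (iv) and (a) hold by construction.

For (b), suppose $\sigma_jP(M_j)=0$ for a nonzero polynomial $P(z)$. We have $\sigma_j=\tau_j\pm y$, and the subspaces $\langle\tau_j\rangle$ and $\langle e_1,\dots,e_{w-1}\rangle$ are complementary and invariant. So $P(M_j)$ kills both $\tau_j$ and $y$. Their minimal polynomials are $z-\alpha$ and $(z-\beta)^{w-1}$, the latter because $y(M_j-\beta I)^{w-2}=e_{w-1}$. Hence $\deg P\ge w$, and $\sigma_j$ is cyclic. ∎

### 4.2 Arbitrary helper sets

Removing the compulsory helpers is left as future work in [1]. Puncturing does this without changing the code, at the cost of at most doubling $\epsilon$ when a twin is unavailable.

**Theorem 3.** *In the codes of Theorems 1 and 2, any node can be repaired from any $d$ other nodes by downloading at most $(1+2\epsilon)dN/w$ symbols. The helpers' messages may depend on the helper set.*

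*Proof.* Let $i$ be the failed node. We may assume that some twin of $i$ is uncontacted, so at most $2s-2$ helpers have position $\bar i$.

Puncture all uncontacted nodes, leaving $w$ checks. Each resulting $f_j$ is a known invertible linear image of the original content of node $j$. The resulting $M_i$ is similar to the original one, so it has a cyclic vector $\sigma$. Put $S=\sigma^{(\bar i)}$.

Helpers at position $\bar i$ send the resulting $f_j$, and the others send $Sf_j$. If all messages vanish, then (3) and the $w$ checks give $SA_i^tf_i=0$ for $0\le t<w$. So $f_i=0$ by (4). The download is at most
$$\frac{dN}{w}+(2s-2)\Big(N-\frac Nw\Big)=(1+2\epsilon)\frac{dN}{w}.\qquad∎$$

### 4.3 The other two codes of [1]

The codes $\mathcal C_2$ and $\mathcal C_3$ of [1] also have the form (2), with $A_j=M_j^{(\bar j)}$ and $\bar j=j\bmod m$. Now $n=sm$, where $m$ is called $\bar n$ in [1]. All nodes at the same position count as twins, so there are no opposite nodes.

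In both codes all the $A_j$ commute. Puncturing therefore leaves them unchanged, and triangularity is unnecessary. Section 3 proves the MDS and repair assertions of Theorem 1 for these codes once we check two things: the differences $A_j-A_l$ are invertible, and $\sigma_j$ is cyclic for $M_j$. Let $c$ be a primitive element of $F$.

**The code $\mathcal C_2$** ([1, Theorem 4]). Here $w\mid q-1$, $q>\lceil s/w\rceil wm$ and $\delta=c^{(q-1)/w}$. For $j=(zw+b)m+\bar j$ with $0\le b<w$, the matrix $M_j$ is diagonal with entries
$$\lambda_{j,u}=c^{zm+\bar j}\delta^{b+u},$$
and $\sigma_j=e_0+y$. Since $0\le zm+\bar j<(q-1)/w$, the value $\lambda_{j,u}$ determines $z$, $\bar j$ and $(b+u)\bmod w$. Thus (i)–(iii) hold, and both checks follow as in Section 3.

**The code $\mathcal C_3$** ([1, Theorems 5 and 6]). Here $\sigma_j=e_0$ and $M_j=x_jZ_{\bar j}$, where $x_j\ne0$ and
$$e_0Z_p=c^{p+1}e_1,\qquad e_uZ_p=e_{(u+1)\bmod w}\quad(1\le u<w).$$
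The vector $e_0$ is cyclic for this weighted shift, and $A_j^w=\theta_jI$ with $\theta_j=x_j^wc^{\bar j+1}$. The hypotheses of [1] are that $x_j\ne x_l$ for twins, and that $\theta_j\ne\theta_l$ for nodes at different positions. In the first case $A_j-A_l=(x_j-x_l)Z_{\bar j}^{(\bar j)}$. In the second case $A_j-A_l$ is a factor of $A_j^w-A_l^w=(\theta_j-\theta_l)I$. In both cases it is invertible.

Finally, take $x_{vm+p}=c^{v\lceil m/w\rceil}$ and $q>sw\lceil m/w\rceil$. Then the elements $\theta_{vm+p}=c^{vw\lceil m/w\rceil+p+1}$ have distinct exponents in $\{1,\dots,q-1\}$, so both hypotheses hold.

For these two codes, only $s-1$ other nodes share the position of the failed node. The proof of Theorem 3 therefore repairs them from any $d$ helpers with download at most $(1+\epsilon)dN/w$. In this commuting case the argument is essentially that of [4].
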